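\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\rr}{\mathfrak r}
\newcommand{\E}{\mathcal E}
\newcommand{\Pl}{\mathcal P}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Sharp Monotonicity Formula for H-minimal Legendrian Submanifolds in the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\it We show that Rivi\`ere's almost monotonicity formula for H-minimal Legendrian surfaces holds with constant $1$ on both sides once the Kor\'anyi ball is replaced by two explicit homogeneous balls. Planes and Schoen--Wolfson cones give equality. The formula holds for stationary Legendrian varifolds in every ${\He}^n$, $n\ge2$, with the optimal normalization $r^{-2}$, and it comes with a weighted area that is monotone at all scales. For Kor\'anyi balls the Euclidean area bound is false: the best constant in the mean is $2$ instead of $\pi$. We deduce a Bernstein--Liouville theorem whose only hypothesis at infinity is an area bound, with optimal threshold.}

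\medskip

\noindent{\bf Math. Class.} 53D10, 53D12, 53A10, 49Q05, 49Q15

\medskip

\noindent{\bf Key words.} {\it H-minimal Legendrian submanifolds, Heisenberg group, monotonicity formula, sharp area bound, Bernstein theorem.}

\section{Introduction}

Much of the theory of minimal surfaces rests on one identity. If $\Phi:\Sigma\to\R^m$ is a proper minimal immersion of a surface and $\rho$ is the distance to the origin, then (see \cite{Sim})
\begin{equation}\label{eucl}
\frac1{r^2}\int_{\rho<r}dvol_\Sigma=\pi\Card\Phi^{-1}(0)+\int_{\rho<r}\frac{|(\nabla\rho)^\perp|^2}{\rho^2}\,dvol_\Sigma .
\end{equation}
For compactness it would be enough to know (\ref{eucl}) up to constants. Sharp area bounds and rigidity theorems use the fact that nothing is lost on cones. We look for a Legendrian version of (\ref{eucl}) with this property.

The Heisenberg group is $\He^n=\C^n\times\R$ with the product
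\[
(z,\varphi)(z',\varphi')=(z+z',\varphi+\varphi'+\im(\bar z\cdot z'))
\]
and the dilations $(z,\varphi)\mapsto(\lambda z,\lambda^2\varphi)$. With $z_j=x_j+iy_j$, the fields $X_j=\p_{x_j}-y_j\p_\varphi$ and $Y_j=\p_{y_j}+x_j\p_\varphi$ form an orthonormal frame of the {\it horizontal hyperplanes}. We use this frame to identify these hyperplanes with $\C^n$, and we write $\nabla^H$ for the horizontal gradient.

An immersion $\Lambda:\Sigma^n\to\He^n$ is {\it Legendrian} if it is horizontal. Its projection to $\C^n$ is then Lagrangian, with mean curvature vector $i\nabla^\Sigma\beta$, where $\beta$ is the multivalued {\it Lagrangian angle}. The immersion is {\it H-minimal} if $\Delta^\Sigma\beta=0$ (see \cite{Oh}).

As in \cite{PR}, a {\it Legendrian varifold} in an open set $U\subset\He^n$ is a Radon measure $\vv$ on the pairs $(q,\Pl)$, where $q\in U$ and $\Pl\subset\C^n$ is a Lagrangian $n$-plane. Its projection to $U$ is denoted by $\mu$. We call $\vv$ {\it stationary} if
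\begin{equation}\label{stat}
\int Dh\,d\vv=0\quad\mbox{for all }h\in C_c^\infty(U),\qquad Dh:=-\dv_\Pl(i\nabla^Hh).
\end{equation}
Here $\dv_\Pl Z=\sum_j\langle e_j(Z),e_j\rangle$ for an orthonormal basis $(e_j)$ of $\Pl$, viewed as horizontal vectors. A proper H-minimal Legendrian immersion into $U$ defines a stationary varifold, since $\int_\Sigma Dh=\int_\Sigma\nabla^\Sigma\beta\cdot\nabla^\Sigma h=0$. In this case $\mu$ is the volume counted with multiplicity.

Let $\rho=|z|$. The {\it Folland--Kor\'anyi gauge} $\rr$ and the angle $\theta\in[-\pi/2,\pi/2]$ are defined by
\[
\rho^2+2i\varphi=\rr^2e^{i\theta}.
\]
Both are smooth away from the origin, and $\theta$ is the function $\arctan\sigma$ of \cite{Riv}. The Kor\'anyi ball $B_r=\{\rr<r\}$ lies between the two neighbourhoods of the origin
\[
B_r^-:=\{\rr<r\,e^{-|\theta|/2}\}\quad\mbox{and}\quad B_r^+:=\{\rr<r\,e^{|\theta|/2}\}.
\]
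The three balls have the same trace on $\{\varphi=0\}$. We write $\nabla$ for the gradient along $\Pl$ and set
\[
\E:=\frac1n\Big(|\nabla\theta|^2+(n-2)\frac{\rho^2}{\rr^4}\Big),\qquad
g_r:=\begin{cases}1&\mbox{on }B_r^-,\\ 1-\frac12e^{-|\theta|}&\mbox{on }B_r^+\setminus B_r^-,\\ 0&\mbox{elsewhere,}\end{cases}
\]
with $\E=0$ at the origin. For $n=2$ one has $\E=2|(\nabla^H\rr)^\perp|^2/\rr^2$, the analogue of the last integrand in (\ref{eucl}). The following is our main theorem.

\begin{Th}\label{th-main}{\bf[Sharp Monotonicity]}
Let $n\ge2$ and let $\vv$ be a stationary Legendrian varifold in $B^+_{R_0}\subset\He^n$. There is a number $\Theta\ge0$, the density at the origin, such that
\begin{equation}\label{main}
\forall\,r\le R_0\qquad \frac{\mu(B_r^-)}{r^2}\ \le\ \pi\Theta+\int g_r\,\E\,d\vv\ \le\ \frac{\mu(B_r^+)}{r^2}.
\end{equation}
The middle term is nondecreasing in $r$, so $r^{-2}\mu(B_r^-)\le R^{-2}\mu(B_R^+)$ for $r\le R\le R_0$.

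If $n=2$ and $\vv$ is given by a smooth proper immersion $\Lambda$, then $\Theta=\Card\Lambda^{-1}(0)$. In particular
\begin{equation}\label{area}
\mu(B_r^+)\ge\pi r^2\Card\Lambda^{-1}(0),
\end{equation}
with equality if and only if the surface consists, in $B_r^+$, of flat discs through the origin.\hfill$\Box$
\end{Th}

For $n=2$, both inequalities in (\ref{main}) are equalities on every stationary cone in $\{\varphi=0\}$, such as planes and the Schoen--Wolfson cones.

Density bounds for H-minimal Legendrian surfaces were first proved by Schoen and Wolfson \cite[Section 3]{SW}, using Hamiltonians that solve a wave equation. Rivi\`ere \cite[Theorem 1]{Riv} proved by a direct computation that, for smooth surfaces and $r<1$,
\begin{equation}\label{riv}
C^{-1}\Big[\Theta+\int_{B_{r/2}}\E\,d\vv\Big]\le\frac{\mu(B_r)}{r^2}\le C\,\mu(\{1/2<\rr<2\})
\end{equation}
with an unspecified universal constant $C$. Pigati and Rivi\`ere \cite{PR} extended this to two-dimensional varifolds. They also found a quantity that is monotone at all scales. Its integrand depends on the tangent plane, and it is compared with the area up to constants.

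Theorem \ref{th-main} implies (\ref{riv}). Indeed $B_{e^{-\pi/4}r}\subset B_r^-$, $B_r^+\subset B_{e^{\pi/4}r}$ and $\E\le2/\rr^2$, while testing (\ref{stat}) with a cut-off of $\varphi$ gives $\mu(B_1)\le C\mu(B_2\setminus B_1)$. The same inclusions give, for $\vv$ stationary in $B_R$ and in every dimension,
\begin{equation}\label{kor}
r^{-2}\mu(B_r)\le e^{\pi}R^{-2}\mu(B_R)\qquad\mbox{for }r\le R.
\end{equation}

Rivi\`ere expected his result to extend to higher dimensions. Orriols \cite[Appendix B]{Orr} showed that it fails for $n\ge3$ with the normalization $r^{-n}$, by lifting the Clifford torus. The lift $\{(e^{it_1},\dots,e^{it_n},t_1+\dots+t_n)\}$ is periodic in $\varphi$, so its volume grows like $r^2$. Hence in no dimension can $r^{-2}$ be replaced in (\ref{kor}) by $r^{-a}$ with $a>2$.

The proof of Theorem \ref{th-main} also gives a monotone weighted area, whose weight depends only on the position. Let $J_m$ denote the Bessel functions, and put
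\[
(Tf)(t,\theta):=\frac12\int_{-\theta}^{\theta}J_0\big(\sqrt{\theta^2-\tau^2}\big)f(t-\tau)\,d\tau,
\]
\[
k(t):=\tfrac12\min(t,0)^2,\qquad K:=\cos\theta\ \p_\theta Tk+\sin\theta\ Tk .
\]

\begin{Th}\label{th-exact}{\bf[Monotone Weighted Area]}
The weight $K$ is continuous and nonnegative. It vanishes for $t\ge|\theta|$ and equals $\frac12(t^2+\sin^2\theta)$ for $t\le-|\theta|$. For $\vv$ as in Theorem \ref{th-main} and $r\le R_0$,
\begin{equation}\label{exact}
M(r):=\frac1{\pi r^2}\int K\Big(\log\frac{\rr^2}{r^2},\theta\Big)d\mu=\Theta+\frac1\pi\int\Gamma\Big(\log\frac{\rr^2}{r^2},\theta\Big)\E\,d\vv .
\end{equation}
Here $\Gamma(t,\theta)$ is a universal function that is nonincreasing in $t$, tends to $1$ as $t\to-\infty$ and vanishes for $t\ge|\theta|$. In particular $M$ is nondecreasing and $M(0^+)=\Theta$.\hfill$\Box$
\end{Th}

It is natural to ask whether (\ref{area}) holds in the Kor\'anyi ball itself. It does not, even for smooth surfaces, and the loss in the mean can be computed.

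\begin{Th}\label{th-kor}{\bf[Optimal Constant for Kor\'anyi Balls]}
There is a probability measure $\nu$ on $(0,1]$ such that every stationary Legendrian varifold in $B_1$ satisfies
\begin{equation}\label{mean}
\int_0^1\frac{\mu(B_r)}{r^2}\,d\nu(r)\ge2\,\Theta .
\end{equation}
For every $\ep\in(0,1)$ there is a smooth H-minimal Legendrian surface through the origin, properly immersed in $B_1\subset\He^2$, such that
\begin{equation}\label{counter}
\mu(B_r)\le(2+\ep)\,r^2\Card\Lambda^{-1}(0)\qquad\mbox{for all }r\in[\ep,1].
\end{equation}
Consequently $r^{-2}\mu(B_r)$ need not be nondecreasing, and no probability measure $\nu$ gives a constant larger than $2$ in {\rm(\ref{mean})}.\hfill$\Box$
\end{Th}

For a single Kor\'anyi ball, the best constant $c$ in $\mu(B_r)\ge c\,r^2\Theta$ therefore lies between $\pi e^{-\pi/2}$ and $2$. We do not determine it. Our examples have high multiplicity, so they do not decide whether $\mu(B_r)\ge\pi r^2$ for every smooth surface through the origin.

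Finally, the exact constants lead to an optimal rigidity statement.

\begin{Th}\label{th-bern}{\bf[Optimal Bernstein--Liouville Theorem]}
Let $\Lambda$ be a smooth proper H-minimal Legendrian immersion of a nonempty oriented surface $\Sigma$ into $\He^2$. If
\begin{equation}\label{growth}
\liminf_{r\to\infty}\ r^{-2}\mu(B_r^+)<2\pi,
\end{equation}
then $\Lambda(\Sigma)$ is a left translate of a Lagrangian plane of $\C^2\times\{0\}$.\hfill$\Box$
\end{Th}

The constant $2\pi$ is attained by the lift of the Lagrangian catenoid $\sqrt{\tau+i}\,(\cos\psi,\sin\psi)$, $\tau\in\R$. On this surface $\varphi=-\frac12\operatorname{arsinh}\tau$, so $\theta\to0$ at infinity, and $\{\rho<r\}$ has area $2\pi\sqrt{r^4-1}$. In \cite[Theorem 2]{Riv} flatness is obtained when $\rho/\rr\to1$ at infinity and $r^{-1}\int_{r<\rr<2r}\rr^{-1}d\mu\to2\pi$. These two assumptions bound the left side of (\ref{growth}) by $4\pi/3$.

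The wave equation used below, its solution by Bessel functions, and the sign arguments for $F$ and $\p_\theta Tf$ go back to \cite[Section 3]{SW}. What is new in Theorems \ref{th-main} and \ref{th-exact} is the choice of singular Cauchy data, the bounds $F\le1$ and $G\ge g_r$ they produce, and a second Hamiltonian, not solving the wave equation, which gives the left inequality in (\ref{main}).

\section{Preliminaries}

Fix $r>0$ and let $t:=\log(\rr^2/r^2)$. Then $B_r^\pm=\{t<\pm|\theta|\}$. From $\nabla^H\rho^2=2z$ and $\nabla^H\varphi=iz$ we get
\begin{equation}\label{grad}
\nabla^Ht=2\,\rr^{-2}e^{i\theta}z,\qquad\nabla^H\theta=i\nabla^Ht .
\end{equation}
Since $i\Pl=\Pl^\perp$, it follows that $|\nabla t|^2+|\nabla\theta|^2=|\nabla^Ht|^2=4\cos\theta/\rr^2$. For $n\ge2$ this gives
\begin{equation}\label{bounds}
0\le\E\le\frac{2\cos\theta}{\rr^2},\qquad\frac{|\nabla t\cdot\nabla\theta|}{2n}\le\frac{\cos\theta}{2\rr^2}.
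\end{equation}
It also follows from (\ref{grad}) that
\begin{equation}\label{tangent}
\nabla\theta=0\iff e^{i\theta}z\in\Pl .
\end{equation}
Differentiating (\ref{grad}) along $\Pl$ gives
\[
\dv_\Pl\nabla^Ht=|\nabla\theta|^2-|\nabla t|^2+\frac{2n\cos\theta}{\rr^2},\qquad
\dv_\Pl\nabla^H\theta=-2\nabla t\cdot\nabla\theta-\frac{2n\sin\theta}{\rr^2}.
\]

For a function $\eta(t,\theta)$ we denote by $\eta_r$ the corresponding function on $\He^n\setminus\{0\}$. We have $-i\nabla^H\eta_r=\eta_\theta\nabla^Ht-\eta_t\nabla^H\theta$. Taking the divergence and eliminating $|\nabla t|^2$, we obtain
\begin{equation}\label{div}
\frac1{2n}D\eta_r=G\,\E-\frac F{r^2}+L\,\frac{\nabla t\cdot\nabla\theta}{2n},
\end{equation}
where
\[
G=\eta_\theta-\eta_{\theta t},\qquad F=-e^{-t}(\eta_{\theta t}\cos\theta+\eta_t\sin\theta),\qquad L=\eta_{\theta\theta}-\eta_{tt}+2\eta_t .
\]
These three coefficients do not depend on $n$.

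If $\eta=e^tU$, then $L=e^t(U_{\theta\theta}-U_{tt}+U)$. By Riemann's classical formula, $U=Tf$ is the solution of
\begin{equation}\label{KG}
U_{\theta\theta}-U_{tt}+U=0,\qquad U(t,0)=0,\qquad U_\theta(t,0)=f(t).
\end{equation}
For $|\tau|\le\theta\le\pi/2$ put $\zeta=\sqrt{\theta^2-\tau^2}$, $j=\frac12J_0(\zeta)$ and $\kappa=-\p_\theta j=\theta J_1(\zeta)/(2\zeta)$. The power series of $J_0$ and $J_1$ give
\begin{equation}\label{jk}
j\ge\frac12-\frac{\theta^2-\tau^2}8>0,\qquad0\le\kappa\le\frac\theta4 .
\end{equation}
The solutions of (\ref{KG}) with $f=1$ and $f=e^{-t}$ are $\sin\theta$ and $\theta e^{-t}$. This gives the first two identities below, and differentiation in $\theta$ gives the other two. All integrals are over $\tau\in[-\theta,\theta]$:
\begin{equation}\label{mom}
\int j=\sin\theta,\quad\int je^\tau=\theta,\quad\int\kappa=1-\cos\theta,\quad\int\kappa e^\tau=\cosh\theta-1 .
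\end{equation}
Finally, $\theta\cot\theta\le1-\theta^2/3$ implies
\begin{equation}\label{trig}
(1-\theta^2/4)\sin\theta\ge\theta\cos\theta\qquad\mbox{on }[0,\pi/2].
\end{equation}

\section{Two Hamiltonians Adapted to the Balls $B_r^\pm$}

We define
\[
\eta:=\frac12\int_{-\theta}^\theta J_0\big(\sqrt{\theta^2-\tau^2}\big)(e^\tau-e^t)_+\,d\tau,\qquad
\tilde\eta:=\eta-\frac{\operatorname{sign}\theta}{64}\,e^t\,(\theta^2-t^2)_+^2 .
\]
Both functions are odd in $\theta$ and vanish for $t\ge|\theta|$. By (\ref{mom}), both equal $\theta-e^t\sin\theta$ for $t\le-|\theta|$. In other words
\begin{equation}\label{inner}
\eta_r=\tilde\eta_r=\theta-2\varphi/r^2\qquad\mbox{on }B_r^-\setminus\{0\}.
\end{equation}
Both are $C^{1,1}$ in $(t,\theta)$ and smooth away from the lines $|t|=|\theta|$. For $\eta$ this follows from the formulas, valid for $\theta\ge0$,
\begin{equation}\label{first}
\begin{aligned}
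\eta_t&=-e^tw,\qquad w:=T{\bf1}_{(-\infty,0)},\\
\eta_\theta&=\tfrac12(e^\theta-e^t)_++\tfrac12(e^{-\theta}-e^t)_+-\int_{-\theta}^\theta\kappa\,(e^\tau-e^t)_+\,d\tau .
\end{aligned}
\end{equation}
From now on $F,G$ are the coefficients of $\eta$ in (\ref{div}), and $\tilde F,\tilde G,\tilde L$ are those of $\tilde\eta$.

\begin{Lm}\label{lm-ham}
Away from the origin and from $\p B_r^\pm$, and for every Lagrangian plane $\Pl$,
\begin{equation}\label{outerH}
\frac1{2n}D\eta_r=G_r\E-\frac{F_r}{r^2},\qquad G_r\ge g_r,\qquad{\bf1}_{B_r^-}\le F_r\le{\bf1}_{B_r^+},
\end{equation}
and
\begin{equation}\label{innerH}
\frac1{2n}D\tilde\eta_r\le g_r\E-\frac1{r^2}{\bf1}_{B_r^-}.
\end{equation}
\hfill$\Box$
\end{Lm}

\noindent{\bf Proof of Lemma \ref{lm-ham}.} Since $\eta=e^tTf$ with $f=(e^{-t}-1)_+$, its coefficient $L$ vanishes. For $t<-|\theta|$ we have $\tilde\eta=\eta$ and $F=G=1$. For $t>|\theta|$ everything vanishes. By symmetry it remains to consider the region $|t|<\theta\le\pi/2$, where $g_r=g:=1-\frac12e^{-\theta}$.

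In this region $w=\int_t^\theta j\,d\tau$, and (\ref{first}) gives
\[
F=\cos\theta\Big(\frac12-\int_t^\theta\kappa\,d\tau\Big)+w\sin\theta=\frac{\cos\theta}2+\int_t^\theta(j\sin\theta-\kappa\cos\theta)\,d\tau .
\]
The last integrand is nonnegative by (\ref{jk}) and (\ref{trig}). Its integral over $[-\theta,\theta]$ is $1-\cos\theta$ by (\ref{mom}). Hence $0\le F\le1$. Similarly
\[
G=\frac{e^\theta}2-\int_t^\theta\kappa e^\tau d\tau=g+\int_{-\theta}^t\kappa e^\tau d\tau ,
\]
so that
\begin{equation}\label{Gg}
0\le e^{-t}(G-g)\le\theta/4 .
\end{equation}
This proves (\ref{outerH}).

We turn to (\ref{innerH}). Put $a=\theta-t\in(0,2\theta)$ and $p=\theta^2-t^2=a(2\theta-a)$. Differentiating $e^tp^2/64$ gives
\[
\tilde F=F+\Big(\frac{\theta p}{16}-\frac{\theta t}8\Big)\cos\theta+\Big(\frac{p^2}{64}-\frac{tp}{16}\Big)\sin\theta,
\]
\[
\tilde G=G-\frac{\theta t}8e^t,\qquad\tilde L=-e^t\Big(\frac p4+\frac{p^2}{64}\Big).
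\]
We must show that $I:=r^2\big(g\E-\frac1{2n}D\tilde\eta_r\big)\ge0$. By (\ref{bounds}), $r^2\E=2b\,e^{-t}\cos\theta$ for some $b\in[0,1]$. Then (\ref{div}), (\ref{bounds}) and (\ref{Gg}) yield
\begin{equation}\label{I1}
I\ge\tilde F+\Big[b\Big(\frac{\theta t}4-\frac\theta2\Big)-\frac p8-\frac{p^2}{128}\Big]\cos\theta .
\end{equation}
By (\ref{jk}), $w\ge\frac a2-\frac18(\theta a^2-\frac13a^3)$. Since $tp=a(2\theta^2-3\theta a+a^2)$, we get
\[
w-\frac{tp}{16}\ge a\Big(\frac12-\frac{\theta^2}8+\frac{a(3\theta-a)}{48}\Big)\ge\frac a2\Big(1-\frac{\theta^2}4\Big).
\]
Together with (\ref{trig}) and $\int_t^\theta\kappa\le a\theta/4$, this gives
\[
\tilde F\ge\Big(\frac12+\frac{a\theta}4+\frac{\theta p}{16}-\frac{\theta t}8\Big)\cos\theta .
\]
We insert this in (\ref{I1}). We have $\frac{a\theta}4-\frac p8=\frac{a^2}8$. We also have $\frac{\theta p}{16}-\frac{p^2}{128}\ge\frac{\theta p}{20}$, because $p\le\theta^2\le\frac85\theta$. Therefore $I\ge I_b\cos\theta$, where
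\[
I_b:=\frac12+\frac{a^2}8+\frac{\theta p}{20}-\frac{\theta t}8+b\Big(\frac{\theta t}4-\frac\theta2\Big).
\]
This is affine in $b$, so it is enough to check the endpoints. Clearly $I_0\ge\frac12-\frac{\theta^2}8>0$. Moreover
\[
I_1=\frac{(2-\theta)^2-at}8+\frac{\theta p}{20}.
\]
If $\theta\le4/3$, then $at\le\theta^2/4\le(2-\theta)^2$. If $\theta\ge5/4$, then $\theta p/20\ge p/16\ge at/8$. In both cases $I_1\ge0$.\hfill$\Box$

\section{Proof of the main theorem \ref{th-main}}

Call $r<R_0$ {\it generic} if $\mu(\p B_r^-\cup\p B_r^+)=0$. All but countably many radii are generic.

For generic $r<R$, the functions $\eta_R-\eta_r$ and $\eta_R-\tilde\eta_r$ may be used in (\ref{stat}). To see this, mollify $\eta$ and $\tilde\eta$ in the variable $t$. The results are smooth in $(t,\theta)$, being integrals of smooth functions from $-\theta$ to $\theta$. The corresponding differences have compact support in $B_{R_0}^+$. By (\ref{inner}) they are multiples of $\varphi$ near the origin, so they are smooth. Their derivatives up to order two converge boundedly and $\mu$-almost everywhere.

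Set $F_R=1$ at the origin and $\Psi(R):=R^{-2}\int F_R\,d\mu$. Testing with $\eta_R-\tilde\eta_r$ and using Lemma \ref{lm-ham}, we find
\begin{equation}\label{two}
\frac{\mu(B_r^-)}{r^2}+\int(G_R-g_r)\,\E\,d\vv\le\Psi(R).
\end{equation}
The integrand is nonnegative, since $G_R\ge g_R\ge g_r$. Letting $r\to0$ shows that $\mu(\{0\})=0$ and $\int G_R\E\,d\vv\le\Psi(R)$. Testing with $\eta_R-\eta_r$ now shows that the nonnegative number $\Psi(R)-\int G_R\E\,d\vv$ does not depend on the generic radius $R$. We call it $\pi\Theta$. Thus we have the {\bf conservation law}
\begin{equation}\label{law}
\frac1{R^2}\int F_R\,d\mu=\pi\Theta+\int G_R\,\E\,d\vv .
\end{equation}
Substituting (\ref{law}) in (\ref{two}) gives the left inequality in (\ref{main}). The right one follows from (\ref{law}) and (\ref{outerH}). The three terms of (\ref{main}) are continuous from the left in $r$, so (\ref{main}) holds for every $r\le R_0$.

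Now let $n=2$ and let $\Lambda$ be a smooth proper immersion. On each of the finitely many sheets through the origin we have $\varphi=O(\rho^3)$, hence $\theta\to0$. Both outer terms of (\ref{main}) therefore tend to $\pi\Card\Lambda^{-1}(0)$ as $r\to0$. This identifies $\Theta$ and proves (\ref{area}).

Suppose that equality holds in (\ref{area}). Then $\nabla\theta=0$ in $B_r^+$. Let $S$ be a component of $\Lambda^{-1}(B_r^+)$ that meets $\Lambda^{-1}(0)$. On $S$ we have $\theta=0$, so $\varphi=0$, and $z$ is tangent by (\ref{tangent}). The flow of $-z$ on $S$ covers the contractions of $\C^2$. A smooth sheet through the origin that is invariant under contractions is flat. By properness every point of $S$ flows into such a sheet. Hence $S$ is a flat disc of radius $r$. These discs account for all the area, so there is no other component. The converse is clear.\hfill$\Box$

\section{Proof of theorem \ref{th-exact}}

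We apply (\ref{law}) with $R=re^{-x/2}$ and integrate against the probability measure $xe^{-x}dx$ on $(0,\infty)$. All integrands are nonnegative. By (\ref{first}),
\[
F=w_\theta\cos\theta+w\sin\theta,\qquad G=e^tw_\theta+\int_t^\infty e^uw_\theta(u,\theta)\,du .
\]
Moreover $\int_0^\infty x\,w(t+x,\theta)\,dx=Tk$. We obtain (\ref{exact}) with
\[
\Gamma=\int_0^\infty xe^{-x}G(t+x,\theta)\,dx=e^t\p_\theta Tk+\int_t^\infty e^u\,\p_\theta Tk(u,\theta)\,du .
\]
The first expression shows that $\Gamma=0$ for $t\ge|\theta|$ and that $\Gamma\to1$ as $t\to-\infty$. The second gives $\p_t\Gamma=-e^t\p_\theta Tf$ with $f=-k'=\max(-t,0)$.

The functions $K$ and $\Gamma$ are even in $\theta$, so let $\theta\ge0$. Since $f$ is convex and nonnegative and $\kappa\ge0$ is even in $\tau$, (\ref{mom}) gives
\begin{align*}
\p_\theta Tf&=\frac{f(t-\theta)+f(t+\theta)}2-\int_{-\theta}^\theta\kappa\,\frac{f(t-\tau)+f(t+\tau)}2\,d\tau\\
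&\ge\cos\theta\ \frac{f(t-\theta)+f(t+\theta)}2\ \ge\ 0 .
\end{align*}
Hence $\p_t\Gamma\le0$.

Finally $K(t,0)=k(t)$, and (\ref{KG}) gives $\p_\theta K=\cos\theta\ Tk''=w\cos\theta\ge0$. Since $w=\sin\theta$ for $t\le-\theta$ and $w=0$ for $t\ge\theta$, the stated values of $K$ follow. We also obtain
\begin{equation}\label{Kbar}
0\le k(t)\le K(t,\theta)\le K(t,\pi/2)=Tk(t,\pi/2)=:\bar k(t).
\end{equation}
This proves the theorem.\hfill$\Box$

\section{Proof of theorem \ref{th-kor}}

\noindent{\bf The lower bound.} The function $\bar k$ is nonincreasing and vanishes for $t\ge\pi/2$. By (\ref{mom}) and $\int e^tk\,dt=1$,
\begin{equation}\label{massk}
-\int_\R e^t\bar k'(t)\,dt=\int_\R e^t\bar k(t)\,dt=\frac\pi2 .
\end{equation}
Take $r=e^{-\pi/4}$, so that $B_r^+\subset B_1$. By (\ref{exact}), (\ref{Kbar}) and Fubini's theorem,
\[
\pi\Theta\le\frac1{r^2}\int\bar k\Big(\log\frac{\rr^2}{r^2}\Big)d\mu=\int_{-\infty}^{\pi/2}\frac{\mu(B_{re^{u/2}})}{r^2e^u}\,\big(-e^u\bar k'(u)\big)\,du .
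\]
In view of (\ref{massk}), this is (\ref{mean}).

\medskip

\noindent{\bf A family of surfaces.} We use the fact that the equation for a conformal Lagrangian map is linear once $\beta$ is prescribed, as in H\'elein and Romon \cite{HR}. Let $\xi=\xi_1+i\xi_2=se^{i\psi}\in\C$, and let $P,Q:\C\to\C$ solve
\begin{equation}\label{dirac}
(\p_1+i\p_2)P=-Q,\qquad(\p_1-i\p_2)Q=P .
\end{equation}
Then $Z:=e^{-i\xi_2}(P+Q,\bar P-\bar Q)$ satisfies
\[
\p_2Z=-ie^{-2i\xi_2}\big(-\overline{\p_1Z_2},\ \overline{\p_1Z_1}\big).
\]
So $Z$ is weakly conformal and Lagrangian, with harmonic angle $\beta=-2\xi_2-\pi/2$. For its Legendrian lift with $\varphi(0)=0$ we have
\begin{equation}\label{data}
\begin{gathered}
\rho^2=2(|P|^2+|Q|^2),\qquad|\p_1Z|^2=2(|\p_1P|^2+|\p_1Q|^2),\\
d\varphi=-\rho^2d\xi_2+2\im(\bar P\,dQ+\bar Q\,dP).
\end{gathered}
\end{equation}
Put $f_m=J_m(s)e^{im\psi}$. By the recurrences $J_{m\mp1}=\frac msJ_m\pm J_m'$, the pair $(f_m,f_{m+1})$ solves (\ref{dirac}) for every $m\in\mathbb Z$, and $2\p_1f_m=f_{m-1}-f_{m+1}$.

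Fix $\alpha>0$ and let $b=\sinh\alpha$. For large $N$ consider
\[
(P,Q)=\frac{(f_N,f_{N+1})}{J_N(s_N)}\qquad\mbox{on the disc }s\le s_N:=\frac N{\cosh\alpha}.
\]
On the boundary of the disc $\rr^2\ge\rho^2>2$. Recall that $J_m>0$ and $J_m'>0$ on $(0,m]$ for $m\ge1$ \cite[\S15.3]{Wat}. Hence $|\p_1f_N|\ge J_N'>0$ for $0<s\le s_N$, and the only branch point is $\xi=0$.

\medskip

\noindent{\bf Their area.} The recurrences give $0<J_{m+1}/J_m<1$ on $(0,m]$, together with
\[
\frac{J_{m+1}}{J_m}=\Big(\frac{2(m+1)}s-\frac{J_{m+2}}{J_{m+1}}\Big)^{-1},\qquad\frac{J_m'}{J_m}=\frac ms-\frac{J_{m+1}}{J_m}.
\]
Write $s=s_N+u$, and let $N\to\infty$ with $u$ bounded and $m-N$ fixed. The map $x\mapsto(2\cosh\alpha-x)^{-1}$ is a contraction of $[0,1]$ with fixed point $e^{-\alpha}$. Therefore $J_{m+1}/J_m\to e^{-\alpha}$ and $J_m'/J_m\to b$, so that
\[
J_m(s_N+u)/J_N(s_N)\longrightarrow e^{-(m-N)\alpha+bu}.
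\]
On the whole interval $(0,s_N]$ we have $J_m'/J_m\ge m/s_N-1\ge c>0$. So these quotients are bounded by $Ce^{cu}$, which justifies dominated convergence in $u$.

Put $\rho_\infty^2=2(1+e^{-2\alpha})e^{2bu}$. From (\ref{data}) we obtain
\[
\rho^2\to\rho_\infty^2,\qquad\p_u\varphi\to-\rho_\infty^2\sin\psi,\qquad|\p_1Z|^2\to\rho_\infty^2\,(b^2+\sin^2\psi).
\]
For the last limit we used $|\sinh(\alpha-i\psi)|^2=b^2+\sin^2\psi$. Integrating in $u$ gives $2\varphi\to-\rho_\infty^2\sin\psi/b$, and thus $\rr^2\to\rho_\infty^2\sqrt{b^2+\sin^2\psi}/b$. The area element is $|\p_1Z|^2\,s\,du\,d\psi$. Integrating it over $\{\rr<r\}$, we find for $r\le\sqrt2$
\begin{equation}\label{ellipse}
\lim_{N\to\infty}\frac{\mu(B_r)}N=\frac{r^2}{2\cosh\alpha}\int_0^{2\pi}\sqrt{\sinh^2\alpha+\sin^2\psi}\ d\psi .
\end{equation}
The convergence is uniform in $r$, because the functions are monotone and the limit is continuous. The right side tends to $2r^2$ as $\alpha\to0$.

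\medskip

\noindent{\bf Removing the branch point.} Fix $\alpha$ small and then $N$ large. To prove (\ref{counter}) it is enough to approximate the map above, in $C^1$ on the closed disc, by H-minimal immersions with at least $N$ preimages of the origin. One then restricts them to the preimage of $B_1$. We drop the factor $J_N(s_N)$ and take
\[
(P,Q)=(f_N,f_{N+1})+\sum_{m=-N}^{N-1}c_m(f_m,f_{m+1}),\qquad c_m\in\R .
\]
Then $P(\bar\xi)=\overline{P(\xi)}$, and likewise for $Q$. On the real axis $Z$ is real, so $\varphi=0$ there. With $E_l=J_l+iJ_{l+1}$, the restriction of $P+iQ$ to this axis is
\[
\gamma=E_N+\sum_{l=0}^{N-1}a_lE_l,\qquad a_l=c_l+(-1)^l\,i\,c_{-l-1}.
\]
The $a_l$ are arbitrary complex numbers, and $E_l$ vanishes at $0$ to order exactly $l$.

For small $\delta>0$ we impose $\gamma(\delta)=\gamma(2\delta)=\dots=\gamma(N\delta)=0$. This gives $N$ preimages of the origin. Written with divided differences, this linear system tends as $\delta\to0$ to an invertible triangular system with zero right side. So it has a solution, and $a_l\to0$. Thus $\gamma=\Pi_\delta v_\delta$, where $\Pi_\delta(x)=\prod_{l=1}^N(x-l\delta)$ and, as entire functions,
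\[
v_\delta\longrightarrow\frac{E_N(x)}{x^N}=\frac1{2^NN!}\Big(1+\frac{ix}{2N+2}+\cdots\Big).
\]
Comparing Taylor coefficients gives $a_l=O(\delta^{N-l})$.

It remains to check that $(\p_1P,\p_1Q)$ does not vanish. On the disc,
\[
|\p_1f_N|\ge c\,s^{N-1},\qquad|\p_1(P-f_N)|\le C\sum_{l=0}^{N-1}\delta^{N-l}s^{l-1}.
\]
Hence $\p_1P\ne0$ for $s\ge C_1\delta$, with $C_1$ independent of $\delta$. Next, $\delta^{-N}P(\delta\xi)$ converges locally smoothly to a holomorphic polynomial. Its values on the real axis identify it as $\Pi_1(\xi)/(2^NN!)$. The zeros of $\Pi_1'$ are real and simple. After rescaling, $\p_1P$ therefore has exactly one zero near each of them and no other zero. By the reflection symmetry these zeros are real.

At real points near $0$ we have $\gamma'/v_\delta=\Pi_\delta'+\Pi_\delta\,v_\delta'/v_\delta$. This does not vanish, because $v_\delta'/v_\delta$ is not real and $\Pi_\delta$ has simple zeros. So $Z$ is an immersion, and (\ref{counter}) is proved.

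By (\ref{kor}), these examples satisfy $r^{-2}\mu(B_r)\le3e^\pi\Theta$ for all $r\le1$. Letting $\ep\to0$ shows that the constant in (\ref{mean}) cannot exceed $2$, whatever $\nu$ is. The ratio $r^{-2}\mu(B_r)$ tends to $\pi\Theta$ as $r\to0$, so it fails to be nondecreasing.\hfill$\Box$

\section{Proof of the Bernstein--Liouville theorem \ref{th-bern}}

Here $n=2$. We write $B_r(q)$, $M_\vv(q,r)$ and $\Theta_\vv(q)$ for the objects centred at $q$ by left translation. The {\it axis} is the set $\{z=0\}$.

The quantity $M_\vv(q,r)$ is jointly continuous in $q$, $r$ and the stationary varifold $\vv$ on $\He^2$. Indeed, the weight is continuous away from $q$, and its $\log^2$ singularity is uniformly integrable by (\ref{kor}). By (\ref{main}), (\ref{exact}) and (\ref{growth}),
\[
\Theta_\infty:=\lim_{r\to\infty}M_\Sigma(0,r)=\Theta+\frac1\pi\int_\Sigma\E<2 .
\]
Applying the continuity to blow-downs shows that this limit is the same for every centre.

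Let $\mathcal C$ be the set of varifold limits of sequences $\Sigma_k$, each $\Sigma_k$ being the image of $\Sigma$ under a left translation, a dilation and a unitary rotation. Every $\vv\in\mathcal C$ is stationary and satisfies
\begin{equation}\label{class}
M_\vv\le\Theta_\infty<2,\qquad\mu(B_r(q))\le Cr^2,\qquad\Theta_\vv\ge1\ \mbox{ on }\spt\mu .
\end{equation}
The last bound follows from $M_{\Sigma_k}\ge1$ at points of $\Sigma_k$. This also shows that limits of points of $\Sigma_k$ lie in $\spt\mu$.

The set $\mathcal C$ is compact and contains the tangent varifolds of its elements. For a tangent varifold, or a blow-down of $\Sigma$, the function $M(0,\cdot)$ is constant. By (\ref{exact}) such a varifold has $\E=0$ almost everywhere. Finally, since $\Sigma$ is oriented, we may always assume that the $\Sigma_k$ also converge as currents to a cycle.

\medskip

\noindent{\bf Step 1.} {\it There is $\ep_0\in(0,1)$ with the following property. If $\Sigma_k\to\vv$, $q\in\spt\mu$ and $\Theta_\vv(q)<1+\ep_0$, then near $q$ the convergence is smooth and has multiplicity one.} We call such points {\it regular}.

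We adapt White's blow-up argument \cite{Wh}. First, H-minimal Legendrian surfaces with locally bounded area and second fundamental form $A$ subconverge smoothly. Indeed, they are locally lifts of graphs of $\nabla u$, with $u$ bounded in $C^3$. The angle $\beta$ is harmonic for a Lipschitz metric, so it is bounded in $C^{1,1/2}$. One then differentiates $\operatorname{tr}\arctan(\nabla^2u)=\beta$ and iterates the Schauder estimates.

By continuity and monotonicity, $M_{\Sigma_k}(q',r)<1+\ep_0$ for all large $k$, all $q'$ in a fixed ball $B$ around $q$, and all $r$ below a fixed radius. Suppose that $A$ is not locally bounded in $B$, uniformly in $k$. Choose points maximizing $|A|$ times the Kor\'anyi distance to $\p B$, and rescale there. The limit is a proper smooth H-minimal surface through $0$ with $|A|(0)=1$, $|A|\le2$ and $M\le1+\ep_0$.

If this happened for arbitrarily small $\ep_0$, a further limit would have $|A|(0)=1$ and $M(0,\cdot)\equiv1$. Then $\E=0$, and the surface is flat near $0$, as at the end of Section 4. This is a contradiction. So for small $\ep_0$ the convergence is smooth. The limit has $\Theta_\vv(q)<2$ sheets through $q$, that is, one.

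\medskip

\noindent{\bf Step 2.} {\it If $\vv\in\mathcal C$ is nonzero and $\Pl$ equals a fixed plane $\Pl_0$ almost everywhere, then $\vv$ is a left translate of $\Pl_0$ with multiplicity one.}

This is an integrality statement in the spirit of \cite{All} and \cite{PR}. We may take $\Pl_0=\R^2$. Suppose first that $\vv$ has a regular point, which we move to the origin. The limit cycle has the form $\omega\mapsto\int f\,\omega(X_1,X_2)\,d\mu$ with $|f|\le1$. Taking $\omega=d(h\,dx_1)$ and $\omega=d(h\,dx_2)$ shows that $f\mu$ is invariant under the flows of $X_1$ and $X_2$. Near the origin, $f\mu$ is, up to sign, the area measure of the plane $\Pi=\R^2\times\{0\}$. Hence $\mu$ dominates the area measure of the whole of $\Pi$.

So $\vv'=\vv-\Pi$ is a stationary varifold, and $M_{\vv'}\le\Theta_\infty-1<1$ by monotonicity. By (\ref{class}), $\vv'$ is supported in $\Pi$. It then has $\E=0$ and zero density at the origin, so it vanishes by (\ref{main}).

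It remains to find a regular point. Fix $q\in\spt\mu$, and let $\Sigma_k\to\vv$. Then $\delta_k^2:=\int_{\Sigma_k\cap B_2(q)}|\Pl-\Pl_0|^2\to0$. By Vitali's covering lemma and (\ref{class}), all points $q_k\in\Sigma_k\cap B_1(q)$ outside a set of area $C\delta_k$ satisfy
\begin{equation}\label{tilt}
\int_{\Sigma_k\cap B_r(q_k)}|\Pl-\Pl_0|^2\le\delta_kr^2\qquad\mbox{for all }r\le1 .
\end{equation}
Choose such points. The density of $\Sigma_k$ at $q_k$ is a positive integer less than $2$, so it is $1$.

Suppose that $M_{\Sigma_k}(q_k,1)>1+\ep_0/2$ along a subsequence. Choose $r_k<1$ with $M_{\Sigma_k}(q_k,r_k)=1+\ep_0/2$, and rescale $B_{r_k}(q_k)$ to $B_1$. A limit $\ww\in\mathcal C$ has $\Pl=\Pl_0$ almost everywhere. This follows from (\ref{tilt}) if $r_k\to0$; otherwise $\ww$ is a rescaling of $\vv$. Since $M_\ww(0,1)=1+\ep_0/2$, the origin is regular for $\ww$. By the first case $\ww$ is a plane through the origin, so $M_\ww(0,1)=1$, a contradiction. Hence any limit of the $q_k$ is a regular point of $\vv$.

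\medskip

\noindent{\bf Step 3.} {\it If $\vv\in\mathcal C$ has $\E=0$ almost everywhere, then every $q\in\spt\mu$ off the axis is regular.}

Let $\ww$ be a tangent varifold at $q$, with weight $\mu_\ww$. By (\ref{tangent}), the planes of $\vv$ contain the continuous field $e^{i\theta}z$, which is nonzero at $q$. After a rotation, the planes of $\ww$ therefore contain $e_1=(1,0)\in\C^2$. They also contain $e^{i\theta}z$, because $\ww$ has $\E=0$. As they are Lagrangian, the function $u:=\im(e^{i\theta}z_1)$ vanishes on $\spt\mu_\ww\setminus\{0\}$. Using $\nabla\theta=0$ and (\ref{grad}), we have $\ww$-almost everywhere
\[
\nabla u=\sin\theta\ e_1,\qquad Y_1u=\cos\theta+2|z_1|^2/\rr^2 .
\]
For a test function $f$ supported off the axis it follows that
\[
D(u^2f)=2f\,\langle i\nabla u,\nabla^Hu\rangle=2f\sin\theta\,\big(\cos\theta+2|z_1|^2/\rr^2\big).
\]
By (\ref{stat}), $\theta=0$ on the part of $\spt\mu_\ww$ off the axis. Now let $f$ be supported in $\{\varphi\ne0\}$. On the axis $D(x_1y_1f)=f$, so $\int f\,d\mu_\ww=0$. Thus $\spt\mu_\ww\subset\{\varphi=y_1=0\}$.

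Where $z_2\ne0$, the plane $\Pl$ is spanned by $e_1$ and $(0,z_2)$, so it depends continuously on the point. Step 2 applies to the tangent varifolds of $\ww$ at such points, and these points are regular. The $x_1$-line has measure zero by (\ref{class}). Hence $\ww$ is a union of finitely many half-planes bounded by this line, each of multiplicity one. Their number is $2\Theta_\vv(q)<4$. Suitably oriented, they add up to the limit cycle, so their number is even. Therefore $\Theta_\vv(q)=1$.

\medskip

\noindent{\bf Step 4.} {\it Conclusion.} By (\ref{growth}) there is a blow-down $\vv=\lim\Sigma_k$ of $\Sigma$ with $\mu(B_1^+)<2\pi$. It has $M_\vv(0,\cdot)\equiv\Theta_\infty\ge1$. By Step 3, it is a smooth H-minimal surface of multiplicity one away from the axis.

On a component of this surface, $\theta$ is a constant $\theta_0\in(-\pi/2,\pi/2)$ and $e^{i\theta_0}z$ is tangent. So the component projects to
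\[
(v,l)\longmapsto e^{(1+i\tan\theta_0)v}\,\gamma(l),
\]
where $\gamma$ is its slice at $\rho=1$. This is a closed curve of some length $\ell$, which we parametrize by arclength. Since $\rho$ and $\varphi$ are constant on the slice, $(\gamma,\gamma')$ is a unitary frame. The metric is $e^{2v}(dv^2/\cos^2\theta_0+dl^2)$, and
\[
\beta=2v\tan\theta_0+\theta_0+\arg\det(\gamma,\gamma').
\]
As $\beta$ is harmonic, $b:=\p_l\beta$ is constant, and $\gamma''=-\gamma+ib\gamma'$ (compare \cite[Section 7]{SW}). Integrating gives $\int\gamma\,dl=0$, so $\ell\ge2\pi$ by Wirtinger's inequality. The component thus has area $\ell/2\ge\pi$ in $B_1\subset B_1^+$. In particular there is at most one component.

Near each open half of the axis, $\mu$ is therefore carried by the axis. Testing with functions that depend only on $\varphi$ near the axis shows that $\mu=c\,|d\varphi|$ on that half, with $c$ constant. By (\ref{massk}) the density at its points is $c/2$. So either $c=0$, or $c\ge2$ and the half-axis has mass at least $e^{\pi/2}>\pi$ in $B_1^+$.

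Since $\mu(B_1^+)<2\pi$, the varifold $\vv$ consists of exactly one component or exactly one half-axis. In both cases $\theta$ is constant on it. Test with $\chi(t)$, where $\chi$ is nonincreasing, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. By (\ref{div}) we get $\int\chi'(t)\,\rr^{-2}\sin\theta\,d\mu=0$. Hence $\theta=0$, and $\vv$ is the cone over $\gamma$.

By Step 1, $\gamma$ is the smooth limit, with multiplicity one, of the boundaries of the compact oriented surfaces $\Sigma_k\cap\{\rr\le1\}$. The form $d\beta$ is closed, so Stokes' theorem gives $b\,\ell=0$. Thus $\gamma$ is a great circle and $\Theta_\infty=1$.

It follows that $M_\Sigma(q,\cdot)\equiv1$ for every $q\in\Lambda(\Sigma)$. As in Step 1, the surface is flat near each of its points. Being proper, it is a union of planes, and $\Theta_\infty=1$ leaves only one.\hfill$\Box$

\end{document}
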